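\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,mathpazo}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\op}{\operatorname{op}}

\title{\Large Multiple operator integrals, Sobolev scales, and dyadic localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hekkelman, McDonald and van Nuland that multiple operator integrals with divided difference symbols act on the abstract pseudodifferential calculus. The argument rests on the fact that a divided difference vanishes unless one of its nodes lies in the support of the function. Together with a dyadic partition of unity and Fourier inversion, this places all the growth or decay of the symbol in one variable at a time. No almost analytic extensions or resolvent estimates are needed, and all growth rates are handled by the same computation.
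\end{abstract}

\section{Introduction}
\subsection{Operator Integrals with Unbounded Arguments}
Derivatives, commutators and Taylor remainders of functions of self-adjoint operators can all be written as multiple operator integrals (MOIs).\footnote{\emph{Mathematics Subject Classification}: 47A55, 47A60, 47G30, 58B34. \emph{Key words and phrases}: multiple operator integrals, divided differences, Hilbert scales.} In the approach of Peller~\cite{Peller} and Azamov--Carey--Dodds--Sukochev~\cite{ACDS}, one separates the variables of a symbol,
\begin{equation}\label{eq:symbol}
\phi(\lambda_0,\ldots,\lambda_n)=\int_\Omega a_0(\lambda_0,\omega)\cdots a_n(\lambda_n,\omega)\,d\nu(\omega),
\end{equation}
and substitutes a self-adjoint operator $H_j$ for each variable $\lambda_j$:
\begin{equation}\label{eq:MOI}
T_\phi^{H_0,\ldots,H_n}(X_1,\ldots,X_n)u:=\int_\Omega a_0(H_0,\omega)X_1a_1(H_1,\omega)\cdots X_na_n(H_n,\omega)u\,d\nu(\omega).
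\end{equation}
The symbols of most interest are the divided differences. For $f\in C^n(\R)$, these are the continuous functions determined by $f^{[0]}=f$ and
\[
(\lambda_n-\lambda_0)f^{[n]}(\lambda_0,\ldots,\lambda_n)=f^{[n-1]}(\lambda_1,\ldots,\lambda_n)-f^{[n-1]}(\lambda_0,\ldots,\lambda_{n-1}).
\]

Classically, the functions $a_j$ and the operators $X_i$ are bounded. Noncommutative geometry calls for unbounded $X_i$, taken from an abstract pseudodifferential calculus such as that of Connes and Moscovici~\cite{CM}. Hekkelman, McDonald and van Nuland proved that $T_{f^{[n]}}^{H_0,\ldots,H_n}$ acts on this calculus with the expected shift in order~\cite[Theorem~7]{HMN}; see also the account in~\cite[Chapters~2 and~3]{Thesis}. Theirs is the only proof we know of. Its central step is a representation~\eqref{eq:symbol} of $f^{[n]}$ which reflects the growth rate $\beta$ of $f$. For $-1\leq\beta\leq n$ they obtain one from an almost analytic extension of $f$ and weighted resolvent estimates. The ranges $\beta<-1$ and $\beta>n$ are then reduced to this one with the Leibniz rule for divided differences.

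We replace that step by a real-variable argument which works for all $\beta$ at once. Its starting point is the Fourier representation of $f^{[n]}$ used in~\cite{ACDS}. Decomposing $f$ is also an established technique: Peller~\cite{Peller} cuts the Fourier transform of $f$ into dyadic pieces, and McDonald and Sukochev~\cite{MS} use compactly supported pieces of $f$ to estimate double operator integrals. Integer weights have been inserted into MOIs by algebraic identities in~\cite{vNS,CvNP}, and fractional weights for $n=1$ appear in the recent papers~\cite{APZ,Ponge}. What we add is the use of the support of each dyadic piece of $f$ to select a variable that can carry the whole weight.

\subsection{Summary of Results}
We work in the setting of~\cite{HMN} and write $\langle x\rangle=(1+x^2)^{1/2}$.

\begin{defn}
Fix a separable Hilbert space $\H$ and a positive self-adjoint operator $\Theta$ on $\H$ with bounded inverse. Put $\H^\infty=\bigcap_{s\geq0}\dom\Theta^s$, and for $s\in\R$ let $\H^s$ be the completion of $\H^\infty$ in the norm $\|u\|_s=\|\Theta^su\|$. The space $\op^r(\Theta)$ consists of the linear maps $X:\H^\infty\to\H^\infty$ with $\|X\|_{\H^{s+r}\to\H^s}<\infty$ for every $s\in\R$. Their continuous extensions are also denoted by $X$.

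Let $h>0$. An operator $H\in\op^h(\Theta)$ is \emph{symmetric} if it is symmetric on the domain $\H^h\subseteq\H$. It is \emph{$\Theta$-elliptic} if, for some $P\in\op^{-h}(\Theta)$, both $PH-1$ and $HP-1$ lie in $\bigcap_{r\in\R}\op^r(\Theta)$.
\end{defn}

\begin{defn}
A \emph{symbol of type} $(\gamma_0,\ldots,\gamma_n)\in\R^{n+1}$ is a function of the form~\eqref{eq:symbol}, where $\nu$ is a complex measure with total variation $\|\nu\|<\infty$, the functions $a_j:\R\times\Omega\to\C$ are jointly measurable, and $|a_j(x,\omega)|\leq\langle x\rangle^{\gamma_j}$.
\end{defn}

Constants implicit in $\lesssim$ and $\asymp$ may depend on $\Theta$, on the operators $H_j$, on $n$, and on the exponents $s,r_i,h_j,\gamma_j,\beta$. They do not depend on the functions $f$ and $a_j$, the measure $\nu$, or the arguments $X_i$.

The proof has three parts. The first two are versions of~\cite[Theorems~3 and~4]{HMN}, which we prove in full. They concern the following property of a self-adjoint operator $H$ and a number $h>0$: for all $s,\gamma\in\R$, uniformly over Borel functions $a$ with $|a(x)|\leq\langle x\rangle^\gamma$,
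\begin{equation}\label{eq:FC}
a(H)\in\op^{\gamma h}(\Theta)\qquad\text{and}\qquad\|a(H)\|_{\H^{s+\gamma h}\to\H^s}\lesssim1.
\end{equation}

\begin{thm}\label{T:MOI}
Suppose that the pairs $(H_0,h_0),\ldots,(H_n,h_n)$ satisfy~\eqref{eq:FC}. Let $\phi$ be a symbol of type $(\gamma_0,\ldots,\gamma_n)$ and let $X_i\in\op^{r_i}(\Theta)$. For $u\in\H^\infty$, the integral~\eqref{eq:MOI} is a Bochner integral in every $\H^s$. It is independent of the representation and the type chosen for $\phi$, and it is linear in $\phi$ and in each $X_i$. With $d=\sum_ir_i+\sum_j\gamma_jh_j$, we have for all $s\in\R$ that
\[
\big\|T_\phi^{H_0,\ldots,H_n}(X_1,\ldots,X_n)\big\|_{\H^{s+d}\to\H^s}\lesssim\|\nu\|\prod_{i=1}^n\|X_i\|_{\H^{s_i+r_i}\to\H^{s_i}},
\qquad s_i=s+\sum_{l=1}^{i-1}r_l+\sum_{l=0}^{i-1}\gamma_lh_l.
\]
\end{thm}

\begin{thm}\label{T:FC}
A symmetric $\Theta$-elliptic operator $H\in\op^h(\Theta)$, $h>0$, is self-adjoint on $\H^h$ and satisfies~\eqref{eq:FC}.
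\end{thm}

The third part is the new decomposition. For $f\in C^{n+2}(\R)$ and $\beta\in\R$, put
\[
\|f\|_{T^\beta(\R),l}=\int_\R|f^{(l)}(x)|\langle x\rangle^{l-\beta-1}\,dx,\qquad N_\beta(f)=\sum_{l=0}^{n+2}\|f\|_{T^\beta(\R),l}.
\]

\begin{thm}\label{T:DD}
Let $n\geq0$, $\beta\in\R$, and let $f\in C^{n+2}(\R)$ satisfy $N_\beta(f)<\infty$. Then
\[
f^{[n]}=\phi_0+\cdots+\phi_n,
\]
where $\phi_j$ is a symbol whose type has $\beta-n$ in position $j$ and zeros elsewhere, represented with $\|\nu\|\lesssim N_\beta(f)$.
\end{thm}

Together, these give the main theorem of~\cite{HMN}, with an explicit order even when the $h_j$ differ.

\begin{thm}[Hekkelman--McDonald--van Nuland]\label{T:Main}
For $j=0,\ldots,n$, let $H_j\in\op^{h_j}(\Theta)$ be symmetric and $\Theta$-elliptic with $h_j>0$. Let $\beta\in\R$, let $f\in C^{n+2}(\R)$ satisfy $N_\beta(f)<\infty$, and set
\[
C=\max_{0\leq j\leq n}\big((\beta-n)h_j\big).
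\]
For $r_1,\ldots,r_n\in\R$ with sum $r$, the MOI with symbol $f^{[n]}$ is a well-defined multilinear map
\[
T_{f^{[n]}}^{H_0,\ldots,H_n}:\op^{r_1}(\Theta)\times\cdots\times\op^{r_n}(\Theta)\to\op^{r+C}(\Theta).
\]
Given $s\in\R$ and $X_i\in\op^{r_i}(\Theta)$, there are $s_1,\ldots,s_n\in\R$ such that
\begin{equation}\label{eq:main}
\big\|T_{f^{[n]}}^{H_0,\ldots,H_n}(X_1,\ldots,X_n)\big\|_{\H^{s+r+C}\to\H^s}\lesssim N_\beta(f)\prod_{i=1}^n\|X_i\|_{\H^{s_i+r_i}\to\H^{s_i}}.
\end{equation}
If all $h_j$ equal $h$, then $C=(\beta-n)h$.
\end{thm}

Sections~\ref{S:MOI} and~\ref{S:FC} contain the proofs of Theorems~\ref{T:MOI} and~\ref{T:FC}. In Section~\ref{S:DD} we prove Theorem~\ref{T:DD} and deduce Theorem~\ref{T:Main}. No result of~\cite{HMN} is assumed.

\numberwithin{thm}{section}

\section{Multiple Operator Integrals on the Sobolev Scale}\label{S:MOI}
As in~\cite[Lemma~4.3]{ACDS} and~\cite[Section~2]{HMN}, independence of the representation is checked on arguments of finite rank. We use one sequence of projections for the whole scale, and obtain measurability from the same computation. Inner products are linear in the second variable.

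\begin{proof}[Proof of Theorem~\ref{T:MOI}]
Write $F(\omega)=a_0(H_0,\omega)X_1\cdots X_na_n(H_n,\omega)$. Multiplying the norms of the factors and using~\eqref{eq:FC} gives
\begin{equation}\label{eq:integrand}
\sup_{\omega\in\Omega}\|F(\omega)\|_{\H^{s+d}\to\H^s}\lesssim\prod_{i=1}^n\|X_i\|_{\H^{s_i+r_i}\to\H^{s_i}}.
\end{equation}
We claim that, for $u,v\in\H^\infty$, the function $\omega\mapsto\langle v,F(\omega)u\rangle$ is measurable, and that its integral is the same for all representations of $\phi$.

Choose an orthonormal basis $(e_p)$ of $\H$ by joining orthonormal bases of the spectral subspaces of $\Theta$ for the intervals $[2^k,2^{k+1})$, $k\in\Z$. Then $e_p\in\H^\infty$. If $e_p$ comes from the interval with index $k_p$, we have
\[
\|w\|_s^2\asymp\sum_p4^{sk_p}|\langle e_p,w\rangle|^2,\qquad w\in\H^\infty.
\]
Hence, on every $\H^s$, the projections $Q_mw=\sum_{p\leq m}\langle e_p,w\rangle e_p$ are uniformly bounded and converge strongly to the identity. Define $F_m(\omega)$ like $F(\omega)$, with $Q_mX_iQ_m$ in place of each $X_i$. Then $\langle v,F_m(\omega)u\rangle$ is bounded uniformly in $m$ and $\omega$, and tends to $\langle v,F(\omega)u\rangle$. By dominated convergence, it suffices to prove the claim for $F_m$.

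Expanding the projections writes $\langle v,F_m(\omega)u\rangle$ as a finite linear combination of products
\[
\prod_{j=0}^n\langle\eta_j,a_j(H_j,\omega)\xi_j\rangle=\prod_{j=0}^n\int_\R a_j(\lambda_j,\omega)\,d\mu_j(\lambda_j),\qquad\mu_j=\langle\eta_j,E_j(\cdot)\xi_j\rangle.
\]
Here $E_j$ is the spectral measure of $H_j$, and neither the coefficients nor the vectors $\eta_j,\xi_j\in\H^\infty$ involve the representation. Since
\[
\int_\R\langle x\rangle^{\gamma_j}\,d|\mu_j|(x)\leq\|\eta_j\|\,\|\langle H_j\rangle^{\gamma_j}\xi_j\|<\infty,
\]
Fubini's theorem shows that each product is measurable in $\omega$, with integral $\int\phi\,d(\mu_0\times\cdots\times\mu_n)$. This proves the claim.

The functionals $\langle v,\cdot\rangle$, $v\in\H^\infty$, are dense in the dual of $\H^s$. Thus $F(\cdot)u$ is weakly measurable in the separable space $\H^s$, and so strongly measurable by Pettis' theorem. By~\eqref{eq:integrand} it is Bochner integrable, and the stated estimate holds. The integrals for different $s$ agree because the inclusions between the spaces $\H^s$ are continuous, so their common value lies in $\H^\infty$.

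Linearity in each $X_i$ is clear. A linear combination of two symbols is represented over the disjoint union of their measure spaces, with the entrywise maximum of their types. This gives linearity in $\phi$.
\end{proof}

In~\cite{HMN} the bounds on the $a_j$ are required only $E_j\times\nu$-almost everywhere. Such null sets affect none of the integrals above, so the two definitions give the same operator.

\section{Functional Calculus for Elliptic Operators}\label{S:FC}
Following the idea of~\cite[Section~3]{HMN}, we show that $\langle H\rangle^{1/h}$ and $\Theta$ generate the same scale. We do so by comparing the domains of their powers, which removes the need to sum asymptotic series or to invert operators within $\op^r(\Theta)$. The following lemma is a form of the Heinz inequality~\cite{Heinz}. We include its standard proof by real interpolation, cf.~\cite[Chapter~1]{LM}.

\begin{lem}\label{L:Heinz}
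Let $A$ and $B$ be positive self-adjoint operators with bounded inverses and equal domains. For $-1<\theta<1$, we have $\dom A^\theta=\dom B^\theta$ and $\|A^\theta u\|\asymp\|B^\theta u\|$, with constants depending on $A$, $B$ and $\theta$.
\end{lem}
\begin{proof}
The closed graph theorem gives $\|Av\|\asymp\|Bv\|$. By the spectral theorem, for $u\in\H$ and $t>0$,
\[
K_A(t,u):=\min_{v\in\dom A}\big(\|u-v\|^2+t^2\|Av\|^2\big)=\Big\langle u,\frac{t^2A^2}{1+t^2A^2}u\Big\rangle,
\]
the minimum being attained at $v=(1+t^2A^2)^{-1}u$. For $0<\theta<1$, it follows that
\[
\int_0^\infty K_A(t,u)\,\frac{dt}{t^{1+2\theta}}=\|A^\theta u\|^2\int_0^\infty\frac{t^{1-2\theta}}{1+t^2}\,dt,
\]
where both sides are finite exactly when $u\in\dom A^\theta$. As $K_A\asymp K_B$, this settles positive exponents. Negative exponents follow from $\|A^{-\theta}u\|=\sup\{|\langle v,u\rangle|:v\in\dom A^\theta,\ \|A^\theta v\|\leq1\}$.
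\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FC}]
For $u\in\H$, the vector $Hu$ is defined in $\H^{-h}$, and $u=PHu-(PH-1)u$. The last term lies in $\H^\infty$, so
\begin{equation}\label{eq:regularity}
Hu\in\H^s\iff u\in\H^{s+h},\qquad u\in\H,\ s\geq0.
\end{equation}
By density, $\langle Hv,u\rangle=\langle v,Hu\rangle$ for all $v\in\H^h$ and $u\in\H$, where the right-hand side is the duality between $\H^h$ and $\H^{-h}$. If $u\in\dom H^*$, this shows that $Hu=H^*u\in\H$, and so $u\in\H^h$. Thus $H$ is self-adjoint on $\H^h$.

Induction with~\eqref{eq:regularity} now gives $\dom\langle H\rangle^m=\dom H^m=\H^{mh}$ for all integers $m\geq1$. Given $s\in\R$, choose $m>|s|/h$ and apply Lemma~\ref{L:Heinz} to $\langle H\rangle^m$ and $\Theta^{mh}$. We obtain
\[
\|u\|_s\asymp\|\langle H\rangle^{s/h}u\|,\qquad u\in\H^\infty=\bigcap_{m\geq1}\dom\langle H\rangle^m.
\]
If $|a(x)|\leq\langle x\rangle^\gamma$, the spectral theorem shows that $a(H)$ maps this intersection into itself, and that
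\[
\|a(H)u\|_s\lesssim\|\langle H\rangle^{s/h}a(H)u\|\leq\|\langle H\rangle^{s/h+\gamma}u\|\lesssim\|u\|_{s+\gamma h}.\qedhere
\]
\end{proof}

\section{Divided Differences}\label{S:DD}
\subsection{Dyadic Localisation}
We use two classical facts about $g\in C^n(\R)$, for which see~\cite{deBoor}. First, $g^{[n]}(\lambda_0,\ldots,\lambda_n)$ is a linear combination of values of $g$ and its derivatives at the nodes $\lambda_j$. In particular, it is zero if no node lies in the support of $g$. Second, the Genocchi--Hermite formula states that
\begin{equation}\label{eq:GH}
g^{[n]}(\lambda_0,\ldots,\lambda_n)=\int_{\Sigma_n}g^{(n)}(\sigma_0\lambda_0+\cdots+\sigma_n\lambda_n)\,d\sigma,
\end{equation}
where $\Sigma_n=\{\sigma\in[0,1]^{n+1}:\sum_j\sigma_j=1\}$ carries the uniform measure of mass $1/n!$.

\begin{proof}[Proof of Theorem~\ref{T:DD}]
Fix a smooth function $\chi$ which is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Put $\chi_0=\chi$ and $\chi_k(x)=\chi(2^{-k}x)-\chi(2^{1-k}x)$ for $k\geq1$. Then $\sum_k\chi_k=1$, we have $|\chi_k^{(l)}|\lesssim2^{-kl}$ uniformly in $k$, and $\chi_k$ is supported in
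\[
I_k=\{x\in\R:2^{k-1}\leq\langle x\rangle\leq2^{k+2}\}.
\]
Each real number lies in at most four of these sets. Let
\[
f_k=\chi_kf,\qquad w_k(t)=\frac1{2\pi}\int_\R f_k^{(n)}(x)e^{-\ii tx}\,dx.
\]

Two integrations by parts give $(1+4^kt^2)|w_k(t)|\leq\|f_k^{(n)}\|_{L_1}+4^k\|f_k^{(n+2)}\|_{L_1}$. Dividing by $1+4^kt^2$, integrating, and applying the product rule to $\chi_kf$, we find
\[
\|w_k\|_{L_1}\lesssim2^{-k}\|f_k^{(n)}\|_{L_1}+2^k\|f_k^{(n+2)}\|_{L_1}\lesssim\sum_{l=0}^{n+2}2^{k(l-n-1)}\int_{I_k}|f^{(l)}(x)|\,dx.
\]
Since $\langle x\rangle\asymp2^k$ on $I_k$, it follows that
\begin{equation}\label{eq:sum}
\sum_{k=0}^\infty2^{k(n-\beta)}\|w_k\|_{L_1}\lesssim\sum_{l=0}^{n+2}\sum_{k=0}^\infty\int_{I_k}|f^{(l)}(x)|\langle x\rangle^{l-\beta-1}\,dx\leq4N_\beta(f).
\end{equation}
Fourier inversion and~\eqref{eq:GH} separate the variables of each piece:
\begin{equation}\label{eq:Fourier}
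f_k^{[n]}(\lambda)=\int_\R\int_{\Sigma_n}e^{\ii t\sigma_0\lambda_0}\cdots e^{\ii t\sigma_n\lambda_n}\,w_k(t)\,d\sigma\,dt,\qquad\lambda=(\lambda_0,\ldots,\lambda_n).
\end{equation}

Now $f^{[n]}=\sum_kf_k^{[n]}$ is a locally finite sum, and $f_k^{[n]}(\lambda)=0$ unless some node lies in $I_k$. Sorting the terms according to the first such node gives $f^{[n]}=\phi_0+\cdots+\phi_n$, where
\[
\phi_j(\lambda)=\sum_{k=0}^\infty\one_{\R\setminus I_k}(\lambda_0)\cdots\one_{\R\setminus I_k}(\lambda_{j-1})\,\one_{I_k}(\lambda_j)\,f_k^{[n]}(\lambda).
\]
Let $\Omega=\Z_{\geq0}\times\R\times\Sigma_n$, and let $\nu$ be the measure $2^{k(n-\beta)}w_k(t)\,dt\,d\sigma$ on the $k$th component. Then $\|\nu\|\lesssim N_\beta(f)$ by~\eqref{eq:sum}. By~\eqref{eq:Fourier}, the function $\phi_j$ has the form~\eqref{eq:symbol} with
\[
a_l\big(x,(k,t,\sigma)\big)=e^{\ii t\sigma_lx}\cdot
\begin{cases}
\one_{\R\setminus I_k}(x),&l<j,\\
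2^{k(\beta-n)}\one_{I_k}(x),&l=j,\\
1,&l>j.
\end{cases}
\]
We have $|a_l|\leq1$ for $l\neq j$, and $|a_j(x,\omega)|\leq4^{|\beta-n|}\langle x\rangle^{\beta-n}$ whatever the sign of $\beta-n$. Moving the constant $4^{|\beta-n|}$ into $\nu$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}
\begin{proof}
By Theorem~\ref{T:FC}, we may apply Theorem~\ref{T:MOI} to $H_0,\ldots,H_n$. By Theorem~\ref{T:DD}, the function $f^{[n]}$ is a symbol. Its MOI is therefore well-defined and multilinear, and equals $\sum_jT_{\phi_j}^{H_0,\ldots,H_n}$. Evaluated at $(X_1,\ldots,X_n)$, the $j$th summand lies in $\op^{r+(\beta-n)h_j}(\Theta)\subseteq\op^{r+C}(\Theta)$. Adding the estimates for the summands gives
\[
\big\|T_{f^{[n]}}^{H_0,\ldots,H_n}(X_1,\ldots,X_n)\big\|_{\H^{s+r+C}\to\H^s}\lesssim N_\beta(f)\max_{0\leq j\leq n}\prod_{i=1}^n\|X_i\|_{\H^{s_{ij}+r_i}\to\H^{s_{ij}}},
\]
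where
\[
s_{ij}=s+r_1+\cdots+r_{i-1}+
\begin{cases}
0,&i\leq j,\\
(\beta-n)h_j,&i>j.
\end{cases}
\]
Taking $s_i=s_{ij}$ for an index $j$ which attains the maximum yields~\eqref{eq:main}.
\end{proof}

As in the statement of~\cite[Theorem~7]{HMN}, the exponents $s_i$ are chosen after the operators $X_i$. In general this cannot be avoided.

\begin{ex}
On $\ell_2(\Z_{\geq1})$, let $H_0=H_1=\Theta$ be given by $\Theta e_p=pe_p$. Take $n=1$, $f(x)=x^2$, $\beta=5/2$ and $s=r_1=0$. Then $C=3/2$, and the MOI is $X\mapsto\Theta X+X\Theta$. For the matrix unit $X=\langle e_q,\cdot\rangle e_p$, the estimate~\eqref{eq:main} reads
\[
(p+q)q^{-3/2}\lesssim(p/q)^{s_1}.
\]
If $s_1$ were fixed, the case $q=1$, $p\to\infty$ would force $s_1\geq1$, while $p=1$, $q\to\infty$ would force $s_1\leq1/2$.
\end{ex}

\begin{rem}
The decomposition in~\cite[Section~4]{HMN} has two features which are not part of Theorem~\ref{T:Main} and which we have not reproduced. Its factors $a_j$ are smooth, which is used there for operators $H_j$ of order zero. It also allows the decay to be shared among several variables, which can lower the value of $C$ when $\beta<n$ and the $h_j$ differ. For elliptic operators of positive order, \eqref{eq:FC} holds for Borel functions, and this is why the sharp cut-offs above are admissible.
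\end{rem}

\end{document}
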